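\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmno}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\Newton}{\mathcal N}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Quasi-ordinary hypersurfaces and multiplier ideals]
{Quasi-ordinary hypersurfaces, multiplier ideals and the Newton polyhedron at a root}
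\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multiplier ideals, jumping numbers, quasi-ordinary singularities, semi-roots}
\subjclass[2020]{32S25, 14F18, 14M25}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Gonz\'alez P\'erez and Robredo Buces on the multiplier ideals of an irreducible quasi-ordinary hypersurface $f(x,y)=0$. The triangle inequality reduces these ideals to Howald's formula for a single Newton polyhedron, taken in the coordinates $(x,y-\zeta)$, where $\zeta$ is any root of $f$. Lagrange interpolation at the roots then yields generators which are monomials in the semi-roots, the jumping numbers, and the local tropicalization. No embedded resolution is constructed. We also determine the only case in which the stated bound on the generators needs a correction.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

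Let $D$ be the divisor of a holomorphic germ $f$ at the origin of $\C^{d+1}$, and let $\xi\in\Q_{\geq0}$. A germ $h$ lies in the \emph{multiplier ideal} $\J(\xi D)_0$ when
\begin{equation}\label{eq:val}
\nu_E(h)+\lambda_E>\xi\,\nu_E(f)
\end{equation}
for all the components $E$ of the total transform of $D$ in an embedded resolution. Here $\nu_E$ is the order of vanishing along $E$, and $\lambda_E$ is the log-discrepancy. A number $\xi>0$ is a \emph{jumping number} if $\J(\xi D)_0\neq\J(\xi'D)_0$ for all $\xi'<\xi$.

Howald computed the multiplier ideals of monomial ideals and of Newton non-degenerate hypersurfaces \cite{H01,H03}. For plane curves there are generators which are monomials in maximal contact elements \cite{AAB,Zh,GGGR}. Gonz\'alez P\'erez and Robredo Buces \cite{GR} extended this description to irreducible quasi-ordinary hypersurfaces, whose log-canonical threshold had been found in \cite{BGG}. The purpose of this paper is to give a simpler proof of their results.

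\medskip

From now on $x=(x_1,\dots,x_d)$, and $f\in\C\{x\}[y]$ is an irreducible Weierstrass polynomial of degree $n$. We assume that it is \emph{quasi-ordinary}: its discriminant is a monomial times a unit. Its roots are fractional power series, with \emph{characteristic exponents} $\alpha_1<\dots<\alpha_g$ in $\Q^d_{\geq0}$, and we put $\alpha_0=0$. We fix arbitrary \emph{semi-roots} $f_0,\dots,f_g=f$ (Definition \ref{def:semi}), which are written $x_{d+1},\dots,x_{d+g+1}$ in \cite{GR}. A \emph{generalized monomial} is a monomial in $x_1,\dots,x_d,f_0,\dots,f_g$.

The statements of \cite{GR} refer to the toroidal embedded normalization $Z_g\to\dots\to Z_0=\C^{d+1}$ of \cite{GP}, recalled in Section \ref{sec:tor}. It has a boundary divisor $\partial Z_g$, and it attaches to a nonzero germ $h$ a Newton polyhedron $\Newton_\ell(h)\subset\R^{d+1}_{\geq0}$ on each $Z_\ell$. Put $\lambda_\ell=(\alpha_\ell,0)+(1,\dots,1)$.

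\begin{thmno}[{\cite[Theorem 1]{GR}}]\label{thm:1}
For $\xi\in\Q_{\geq0}$ and $0\neq h\in\C\{x,y\}$, each of these assertions implies the other two:
\begin{enumerate}[label=(\alph*)]
\item $h\in\J(\xi D)_0$;
\item $\Newton_\ell(h)+\lambda_\ell\subset\operatorname{int}(\xi\Newton_\ell(f))$ for $\ell=0,\dots,g$;
\item every component $E$ of $\partial Z_g$ satisfies \eqref{eq:val}.
\end{enumerate}
\end{thmno}

When $\xi=0$, the dilate by $\xi$ of a Newton polyhedron means the positive orthant. If $g\geq1$, let $\xi_h$ be the minimum of $(\nu_E(h)+\lambda_E)/\nu_E(f)$ over the exceptional components $E$ of $\partial Z_g$.

\begin{thmno}[{cf.\ \cite[Theorem 2]{GR}}]\label{thm:2}
Let $g\geq1$ and $\xi\in\Q\cap(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item The generalized monomials $\M$ with $\xi<\xi_\M$ generate $\J(\xi D)_0$. Those with $\xi<\xi_\M\leq\xi+1$ suffice, unless
\begin{equation}\label{eq:exc}
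g=1,\qquad \alpha_1\in\{0,1/n\}^d\qquad\text{and}\qquad \xi<1/n.
\end{equation}
\item The number $\xi$ is a jumping number exactly when it equals $\xi_\M$ for some generalized monomial $\M$.
\end{enumerate}
\end{thmno}

The exception \eqref{eq:exc} is not mentioned in \cite{GR}, but it cannot be removed. In that case the multiplier ideal is the unit ideal, while no $\M$ satisfies $\xi_\M\leq\xi+1$ (Remark \ref{rem:exc}). Thus we obtain the statement of \cite{GR} in every case in which it holds.

\medskip

We deduce both theorems from the next one. It says that Howald's formula is valid for $f$, however degenerate, once a root is taken as the origin of the coordinate $y$. For a root $\zeta$ of $f$, write $h_\zeta(x,z)=h(x,\zeta+z)$.

\begin{thmno}\label{thm:3}
Let $\zeta$ be any root of $f$. For $\xi\in\Q_{\geq0}$ and $0\neq h\in\C\{x,y\}$,
\[
h\in\J(\xi D)_0\iff\Newton(h_\zeta)+(1,\dots,1)\subset\operatorname{int}(\xi\Newton(f_\zeta)).
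\]
\end{thmno}

The proof in \cite{GR} refines $Z_g$ to a resolution and computes its log-discrepancies by induction. It also follows all the semi-roots through the successive modifications, using quasi-ordinary singularities over a toric base. Here the resolution is replaced by the elementary estimate \eqref{eq:near}, and the study of the semi-roots by the interpolation identity \eqref{eq:lag}. The variety $Z_g$ appears only because it occurs in the statements. Section \ref{sec:tor} translates into that language. It is not needed for Theorem \ref{thm:3}, nor for Theorem \ref{thm:2} if $\xi_h$ is defined by the explicit formula \eqref{eq:xi}. Apart from textbook material, we quote only the $L^2$ description of multiplier ideals, the classical facts (Q1)--(Q3) below, and the construction of $Z_g$.

\medskip

Several ingredients have earlier sources. Estimating an integral near each root in terms of the distances to the other roots is a method of Phong and Sturm \cite{PS}. Newton polyhedra in coordinates centered at roots were used to compute integrability indices by Phong, Stein and Sturm \cite{PSS} and by Collins \cite{C}. The closest antecedents of Theorem \ref{thm:3} that we know are two real-analytic results of this kind: Pramanik's \cite{P}, which allows a numerator in two variables, and that of Collins, Greenleaf and Pramanik \cite{CGP}, in any dimension without numerator. Villamayor \cite{V} resolved quasi-ordinary singularities by working on the covering where $f$ splits. The idea that the terms of a semi-root expansion have distinct values goes back to Abhyankar and Moh \cite{AM}, and it is applied to quasi-ordinary polynomials in \cite{GP,PP} and in \cite[Section 5]{GR}.

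\section{Basic notions on multiplier ideals and Newton polyhedra}

We use the analytic description of multiplier ideals \cite[Section 9.3.D]{L}: one has $h\in\J(\xi D)_0$ if and only if $|h|^2|f|^{-2\xi}$ is integrable near $0$.

A \emph{weight} is a nonzero vector $w\in\R^q_{\geq0}$, and $|w|$ is the sum of its coordinates. Let $H$ be a nonzero series in $q$ variables, possibly with fractional exponents of bounded denominator. The support function of its Newton polyhedron $\Newton(H)$ is
\[
\Phi_H(w)=\min\{\pair wm\mid m\in\operatorname{supp}H\}.
\]
As a function of $H$, this is the \emph{monomial valuation} of weight $w$. As a function of $w$, it is a minimum of finitely many linear forms, hence continuous and concave. The inclusion $\Newton(H)+\lambda\subset\operatorname{int}(\xi\Newton(F))$ means that
\begin{equation}\label{eq:supp}
\Phi_H(w)+\pair w\lambda>\xi\,\Phi_F(w)
\end{equation}
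for all weights $w$. By concavity, \emph{on a cone where $\Phi_F$ is linear it suffices to check \eqref{eq:supp} on generators of the cone}.

The following lemma is Howald's theorem \cite{H01} in analytic form (compare \cite{MZ}).

\begin{lemma}\label{lem:howald}
Let $\mathcal A\subset\Z^q_{\geq0}$ be finite and nonempty. Put $\varphi(t)=\max_{m\in\mathcal A}|t^m|$ and $\Phi_{\mathcal A}(w)=\min_{m\in\mathcal A}\pair wm$. For $0\neq H\in\C\{t_1,\dots,t_q\}$, the function $|H|^2\varphi^{-2\xi}$ is integrable near $0$ if and only if $\Phi_H(w)+|w|>\xi\,\Phi_{\mathcal A}(w)$ for all weights $w$.
\end{lemma}

\begin{proof}
Since $\varphi$ depends only on the $|t_i|$, Parseval's identity shows that integrability for $H$ implies integrability for each of its monomials. The converse holds because $H$ lies in the ideal generated by finitely many of them. So we may take $H=t^m$.

Setting $|t_i|=e^{-w_i}$, the integral over a polydisc becomes $(2\pi)^q\int e^{-2L(w)}dw$ over a translate of the orthant, where $L(w)=\pair wm+|w|-\xi\Phi_{\mathcal A}(w)$ is homogeneous and Lipschitz. If $L$ is positive on all weights, then $L(w)\geq c|w|$ with $c>0$, and the integral converges. If $L(w_0)\leq0$ for a weight $w_0$, then $L$ is bounded above on a half-infinite tube of direction $w_0$, and the integral diverges.
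\end{proof}

\section{Quasi-ordinary polynomials and their semi-roots}

We recall three classical facts \cite{A,Li}. Vectors are ordered coordinatewise, and $<$ means $\leq$ and $\neq$. By convention $x^{\alpha_{g+1}}=0$ and $\pair u{\alpha_{g+1}}=\infty$.

\begin{enumerate}[label=(Q\arabic*)]
\item The roots of $f$ lie in $\C\{x^{1/n}\}$. They form one orbit under the substitutions $x_i^{1/n}\mapsto\omega_ix_i^{1/n}$ with $\omega_i^n=1$.
\item The difference of two distinct roots is a unit times one of the monomials $x^{\alpha_j}$, where $0<\alpha_1<\dots<\alpha_g$.
\item Put $M_0=\Z^d$, $M_j=M_{j-1}+\Z\alpha_j$, $n_j=[M_j:M_{j-1}]$ and $N_j=n_1\cdots n_j$, with $N_0=1$. Then $n_j\geq2$ and $N_g=n$. For $0\leq j\leq g$, congruence modulo $x^{\alpha_{j+1}}$ divides the roots into $N_j$ classes of equal size.
\end{enumerate}

Put $\gamma_1=\alpha_1$ and $\gamma_{j+1}=n_j\gamma_j+\alpha_{j+1}-\alpha_j$. Then $\gamma_{j+1}\equiv\alpha_{j+1}$ modulo $M_j$, so $\gamma_{j+1}$ has order $n_{j+1}$ in $M_{j+1}/M_j$.

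\begin{definition}\label{def:semi}
For $0\leq j<g$, a \emph{$j$-th semi-root} is a Weierstrass polynomial $f_j\in\C\{x\}[y]$ of degree $N_j$ whose value at one root of $f$, hence at every root, is $x^{\gamma_{j+1}}$ times a unit. We put $f_g=f$.
\end{definition}

By Weierstrass preparation, the semi-roots of \cite{GR} are of this form up to units, which do not affect the statements.

Fix a root $\zeta$ and put $z=y-\zeta$. Let $S_j$ be a system of representatives of the roots modulo $x^{\alpha_{j+1}}$ which contains $\zeta$, and let $S_j'=S_j\setminus\{\zeta\}$. Take $\eta\in S_j$. For $0\leq i\leq j$, exactly $N_j/N_i$ elements of $S_j$ are congruent to $\eta$ modulo $x^{\alpha_{i+1}}$, by (Q3). Hence, for $1\leq i\leq j$,
\begin{equation}\label{eq:count}
\#\{\eta'\in S_j\mid\eta-\eta'=x^{\alpha_i}\cdot\text{unit}\}=N_j/N_{i-1}-N_j/N_i.
\end{equation}
Put $\delta_j=\sum_{i=1}^j(N_j/N_{i-1}-N_j/N_i)\,\alpha_i$. Then $\delta_0=0$ and $\delta_j=n_j\delta_{j-1}+(n_j-1)\alpha_j$, so that $\gamma_{j+1}=\delta_j+\alpha_{j+1}$ for $j<g$.

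\begin{lemma}\label{lem:lag}
For each $j\in\{0,\dots,g\}$ there are units $c_\eta\in\C\{x^{1/n}\}$, $\eta\in S_j$, such that
\begin{equation}\label{eq:lag}
f_j=\big((1+\kappa_j)z+c_\zeta x^{\alpha_{j+1}}\big)\prod_{\eta\in S_j'}(y-\eta),
\qquad\text{where}\quad
\kappa_j=\sum_{\eta\in S_j'}\frac{c_\eta x^{\alpha_{j+1}}}{y-\eta}.
\end{equation}
\end{lemma}

\begin{proof}
For $j=g$ this is the factorization of $f$. Let $j<g$ and $Q=\prod_{\eta\in S_j}(y-\eta)$. The polynomials $f_j$ and $Q$ are monic of the same degree, so Lagrange interpolation gives
\[
\frac{f_j}{Q}=1+\sum_{\eta\in S_j}\frac{f_j(\eta)}{Q'(\eta)}\,\frac1{y-\eta}.
\]
By \eqref{eq:count}, $Q'(\eta)$ is $x^{\delta_j}$ times a unit. Thus $f_j(\eta)/Q'(\eta)=c_\eta x^{\alpha_{j+1}}$ with $c_\eta$ a unit.
\end{proof}

\section{Quasi-monomial valuations defined by a root}

Let $w=(u,r)\in\R^d_{\geq0}\times\R_{\geq0}$ be a weight. For $h\in\C\{x^{1/n},y\}$ we put
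\[
\nu_w(h)=\Phi_{h_\zeta}(w),
\]
and we extend this valuation to fractions. By (Q1), its restriction to $\C\{x,y\}$ does not depend on $\zeta$. We have $\nu_w(z)=r$ and
\begin{equation}\label{eq:lin}
\nu_w(y-\eta)=\min\{r,\pair u{\alpha_i}\}\qquad\text{if }\zeta-\eta=x^{\alpha_i}\cdot\text{unit}.
\end{equation}
The orthant is covered by the $(d+1)$-dimensional cones
\[
C_\ell=\{(u,r)\in\R^{d+1}_{\geq0}\mid\pair u{\alpha_\ell}\leq r\leq\pair u{\alpha_{\ell+1}}\},\qquad 0\leq\ell\leq g.
\]
Denote by $e_i$ the standard basis vectors and by $\alpha_{\ell,i}$ the coordinates of $\alpha_\ell$, and put
\[
w_{i,\ell}=(e_i,\alpha_{\ell,i})\quad(1\leq i\leq d,\ 0\leq\ell\leq g),\qquad w_\infty=(0,1).
\]
For $\ell<g$ the edges of $C_\ell$ are spanned by the $w_{i,\ell}$ and the $w_{i,\ell+1}$. The edges of $C_g$ are spanned by the $w_{i,g}$ and $w_\infty$.

\begin{lemma}\label{lem:values}
For a weight $w=(u,r)\in C_\ell$ we have $\nu_w(f_j)\leq\nu_w(f)$ and
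\[
\nu_w(f_j)=
\begin{cases}
\pair u{\gamma_{j+1}}&\text{if }j<\ell,\\
(N_j/N_\ell)\,(\pair u{\delta_\ell}+r)&\text{if }j\geq\ell.
\end{cases}
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $u$ has positive coordinates. Then $\nu_w(\kappa_j)>0$ by \eqref{eq:lin}, and \eqref{eq:lag} gives
\begin{equation}\label{eq:fj}
\nu_w(f_j)=\min\{r,\pair u{\alpha_{j+1}}\}+\sum_{\eta\in S_j'}\nu_w(y-\eta)\leq\nu_w(f).
\end{equation}
Evaluating the sum by \eqref{eq:count} and \eqref{eq:lin} gives the two formulas.
\end{proof}

Write each integer $k\geq0$ as $k=\sum_{j=0}^gk_jN_j$, with $0\leq k_j<n_{j+1}$ for $j<g$. The polynomial $P_k=f_0^{k_0}\cdots f_g^{k_g}$ is monic of degree $k$, and $P_{k+n}=fP_k$. Repeated Weierstrass division by $f$ therefore expands any $h\in\C\{x,y\}$ as
\begin{equation}\label{eq:exp}
h=\sum_{a\in\Z^d_{\geq0},\ k\geq0}c_{a,k}\,x^aP_k,\qquad c_{a,k}\in\C.
\end{equation}
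The sum converges in the topology of the maximal ideal $\mathfrak m$.

\begin{proposition}\label{prop:exp}
If $c_{a,k}\neq0$, then $\nu_w(x^aP_k)\geq\nu_w(h)$ for every weight $w$.
\end{proposition}

\begin{proof}
By continuity we may assume that the coordinates of $w=(u,r)$ are positive and linearly independent over $\Q$. Let $w\in C_\ell$. By Lemma \ref{lem:values},
\[
\nu_w(x^aP_k)=\Big\langle u,\,a+\sum_{j<\ell}k_j\gamma_{j+1}\Big\rangle+\lfloor k/N_\ell\rfloor\,(\pair u{\delta_\ell}+r).
\]
This number determines $\lfloor k/N_\ell\rfloor$, the coefficient of $r$, and then the vector $a+\sum_{j<\ell}k_j\gamma_{j+1}$. Since $\gamma_{j+1}$ has order $n_{j+1}$ in $M_{j+1}/M_j$, the vector determines successively $k_{\ell-1},\dots,k_0$ and $a$. So the terms of \eqref{eq:exp} have distinct values. As $\nu_w$ tends to infinity on the powers of $\mathfrak m$, the least of these values is $\nu_w(h)$.
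\end{proof}

\section{The toroidal embedded normalization and its log-discrepancies}\label{sec:tor}

We recall the construction of \cite{GP} (see also \cite[Section 4]{GR}), which defines the objects in Theorems \ref{thm:1} and \ref{thm:2}. We use the same letter for a function and its pull-backs. Put $\beta_\ell=\alpha_{\ell+1}-\alpha_\ell$, with $x^{\beta_g}=0$ and $\pair u{\beta_g}=\infty$.

Each $Z_\ell$ has a marked point $o_\ell$, with local ring $R_\ell=\C\{\R^d_{\geq0}\cap M_\ell\}\{y_\ell\}$. The function $y_\ell$ defines the strict transform of $f_\ell=0$: it is the quotient of $f_\ell$ by a monomial in $x$. One starts from $Z_0=\C^{d+1}$, $o_0=0$ and $y_0=f_0$. The Newton polyhedron of $h$ in $R_\ell$ is $\Newton_\ell(h)$, and we write $\Phi^{(\ell)}_h(u,s)$ for its support function. The fan $\Sigma_{\ell+1}$ dual to $\Newton_\ell(f)$ is the orthant cut along the wall $s=\pair u{\beta_\ell}$; for $\ell=g$ there is no cut.

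For $\ell<g$, the map $Z_{\ell+1}\to Z_\ell$ is the toric modification given by $\Sigma_{\ell+1}$. The strict transform of $D$ meets the one-dimensional orbit of the wall at the point $o_{\ell+1}$. There $(y_\ell/x^{\beta_\ell})^{n_{\ell+1}}$ is a unit. If $\theta$ is an $n_{\ell+1}$-th root of this unit, the modification reads
\[
y_\ell=x^{\beta_\ell}\theta,\qquad R_{\ell+1}=\C\{\R^d_{\geq0}\cap M_{\ell+1}\}\{\theta-\theta(o_{\ell+1})\}.
\]
Other choices of toric coordinates multiply the monomials by units, and give the same Newton polyhedra. Finally, the components of $\partial Z_g$ are the toric divisors of the rays of $\Sigma_1,\dots,\Sigma_{g+1}$.

We work in the regular ring $B_\ell=\C\{x^{1/n},y_\ell\}\supset R_\ell$.

\begin{lemma}\label{lem:coord}
For each $\ell\in\{0,\dots,g\}$ there are a root $\zeta$ and a system of coordinates $(x^{1/n},v)$ of $B_\ell$ such that
\[
y=\zeta+x^{\alpha_\ell}v\qquad\text{and}\qquad y_\ell=Uv+Vx^{\beta_\ell},
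\]
with $U,V\in B_\ell$ and $U$ a unit. Moreover $f_\ell=x^{\delta_\ell+\alpha_\ell}y_\ell$.
\end{lemma}

\begin{proof}
The first equality implies the others. Indeed, it shows that $y-\eta$ is $\zeta-\eta$ times a unit of $B_\ell$ whenever $\eta\not\equiv\zeta$ modulo $x^{\alpha_{\ell+1}}$. Hence $\kappa_\ell$ lies in the maximal ideal of $B_\ell$, and \eqref{eq:lag} reads $f_\ell=x^{\delta_\ell+\alpha_\ell}(Uv+Vx^{\beta_\ell})$ with $U$ a unit. No $x_i^{1/n}$ divides the last factor, so this factor is $y_\ell$.

We prove the first equality by induction. For $\ell=0$ any root will do. If the lemma holds for $\ell<g$, then in $B_{\ell+1}$ we have
\[
y-\zeta=x^{\alpha_{\ell+1}}(\theta-V)/U.
\]
The functions $U$ and $V$ are constant on the curve $x=0$, because $y_\ell$ vanishes on it. So, for each root $\eta\equiv\zeta$ modulo $x^{\alpha_{\ell+1}}$, the element $v_\eta=(y-\eta)/x^{\alpha_{\ell+1}}$ of $B_{\ell+1}$ restricts on this curve to a nonconstant affine function of $\theta$. The remaining factors $y-\eta$ of $f$ are monomials in $x$ times units. Since the strict transform of $D$ passes through $o_{\ell+1}$, some $v_\eta$ vanishes there. Then $\eta$ and $(x^{1/n},v_\eta)$ are the required root and coordinates.
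\end{proof}

\begin{proposition}\label{prop:dict}
Let $0\leq\ell\leq g$, let $(u,s)$ be a weight and let $0\neq h\in\C\{x,y\}$.
\begin{enumerate}[label=(\alph*)]
\item If $(u,s)$ is the primitive vector of a ray of $\Sigma_{\ell+1}$, with divisor $E$, then $\nu_E(h)=\Phi_h^{(\ell)}(u,s)$ and $\lambda_E=\pair{(u,s)}{\lambda_\ell}$.
\item If $s\leq\pair u{\beta_\ell}$ and $w=(u,s+\pair u{\alpha_\ell})$, then $\Phi_h^{(\ell)}(u,s)=\nu_w(h)$ and $\pair{(u,s)}{\lambda_\ell}=|w|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The order along a toric divisor is the monomial valuation of its primitive vector. By Lemma \ref{lem:coord}, $\partial y/\partial y_\ell$ is $x^{\alpha_\ell}$ times a unit. Thus, up to a unit, $dx_1\wedge\dots\wedge dx_d\wedge dy$ is the product of the monomial of exponent $\lambda_\ell$ and the form $\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}\wedge\frac{dy_\ell}{y_\ell}$. This form has a simple pole along every toric divisor, which gives $\lambda_E$.

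(b) Let $\mu$ and $\mu'$ be the monomial valuations of $B_\ell$ which give the weight $(u,s)$ to $(x,y_\ell)$ and to $(x,v)$ respectively. Since $s\leq\pair u{\beta_\ell}$, Lemma \ref{lem:coord} gives $\mu'(y_\ell)\geq s$ and $\mu(v)\geq s$. Hence $\mu'\geq\mu$ and $\mu\geq\mu'$. As $h=h_\zeta(x,x^{\alpha_\ell}v)$, we get $\mu(h)=\mu'(h)=\nu_w(h)$. The last equality is the definition of $\lambda_\ell$.
\end{proof}

\begin{corollary}\label{cor:dict}
Leave aside the strict transforms of $f_\ell=0$ for $\ell<g$. Up to positive factors, the pairs $(\nu_E,\lambda_E)$ of the other components of $\partial Z_g$ are exactly the pairs $(\nu_w,|w|)$ with $w=w_{i,\ell}$ or $w=w_\infty$. The exceptional components correspond to the set
\[
W=\{w_{i,\ell}\mid\alpha_{\ell,i}>0\}.
\]
\end{corollary}

\begin{proof}
For $\ell<g$, the ray of $(0,1)$ in $\Sigma_{\ell+1}$ gives the strict transform of $f_\ell=0$. All other rays of the fans $\Sigma_{\ell+1}$, $0\leq\ell\leq g$, correspond to the edges of the cones $C_\ell$ by Proposition \ref{prop:dict}(b). The weight $w_\infty$ gives the strict transform of $D$. If $\alpha_{\ell,i}=0$, then $\nu_{w_{i,\ell}}$ is the order along $x_i=0$. Otherwise it is positive on both $x_i$ and $f$, so its center has codimension at least two.
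\end{proof}

\section{Multiplier ideals and jumping numbers of a quasi-ordinary hypersurface}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By \eqref{eq:supp}, we must show that $h\in\J(\xi D)_0$ if and only if every weight $w$ satisfies
\begin{equation}\label{eq:crit}
\nu_w(h)+|w|>\xi\,\nu_w(f).
\end{equation}
Pass to the finite covering $x_i=t_i^n$, on which the roots are holomorphic. Then $h\in\J(\xi D)_0$ if and only if $|H|^2|f|^{-2\xi}$ is integrable near $(t,y)=0$, where $H=(t_1\cdots t_d)^{n-1}h$. For each root $\zeta$ put
\[
\varphi_\zeta=\prod_{\eta}\max\{|y-\zeta|,|\zeta-\eta|\},
\]
where $\eta$ runs through all the roots. By the triangle inequality, the factor indexed by $\eta$ is at least $\frac12|y-\eta|$. It is at most $2|y-\eta|$ at the points where $\zeta$ is a root nearest to $y$. Therefore
\begin{equation}\label{eq:near}
2^{-n}|f|\leq\min_\zeta\varphi_\zeta\leq2^n|f|.
\end{equation}
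So $h\in\J(\xi D)_0$ if and only if $|H|^2\varphi_\zeta^{-2\xi}$ is integrable near $0$ for every $\zeta$.

The change of coordinates $z=y-\zeta(t)$ preserves volume. By (Q2), $\varphi_\zeta$ is comparable to a product of maxima of absolute values of monomials, hence to $\max_{m\in\mathcal A}|(t,z)^m|$ for a finite set $\mathcal A$. For $w=(u,r)$, give $(t,z)$ the weight $w'=(u/n,r)$. Then
\[
\Phi_{\mathcal A}(w')=\sum_\eta\nu_w(y-\eta)=\nu_w(f)
\qquad\text{and}\qquad
\Phi_H(w')+|w'|=\nu_w(h)+|w|.
\]
By Lemma \ref{lem:howald}, integrability is equivalent to \eqref{eq:crit} for all $w$. This condition does not depend on $\zeta$.
\end{proof}

\begin{remark}
The same proof applies to a reducible quasi-ordinary polynomial, on a covering where it splits. The inclusion of Theorem \ref{thm:3} must then be required for one root of each irreducible factor. This includes all reduced plane curves.
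\end{remark}

By Lemma \ref{lem:values}, $\nu_w(f)$ is linear on each $C_\ell$. So \emph{it suffices to check \eqref{eq:crit} for the weights $w_{i,\ell}$ and $w_\infty$}.

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Corollary \ref{cor:dict}, the inequalities just mentioned are those of (c), apart from the ones for the strict transforms of $f_\ell=0$ with $\ell<g$. These always hold, since there $\nu_E(f)=0$. Thus (a) is equivalent to (c). The function $\Phi_f^{(\ell)}$ is linear on the cones of $\Sigma_{\ell+1}$, so (b) is equivalent to (c) by \eqref{eq:supp} and Proposition \ref{prop:dict}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Corollary \ref{cor:dict},
\begin{equation}\label{eq:xi}
\xi_h=\min_{w\in W}\frac{\nu_w(h)+|w|}{\nu_w(f)}.
\end{equation}
For $w=w_\infty$ and for $w=w_{i,\ell}\notin W$ we have $\nu_w(f)\leq1=|w|$, so \eqref{eq:crit} is automatic when $\xi<1$. Hence $h\in\J(\xi D)_0$ if and only if $\xi<\xi_h$.

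\smallskip
(a) If $\xi<\xi_h$, then every generalized monomial $\M$ occurring in \eqref{eq:exp} satisfies $\xi<\xi_\M$, by Proposition \ref{prop:exp}. The ideals of $\C\{x,y\}$ are closed in the $\mathfrak m$-adic topology, so these monomials generate an ideal containing $h$. This proves the first assertion.

For the second, we claim that $\nu_w(p)\leq\nu_w(f)$ for $w=w_{i,\ell}\in W$ and $p\in\{x_1,\dots,x_d,f_0,\dots,f_g\}$. By Lemma \ref{lem:values} we only need to see that $\nu_w(f)\geq1$. Let $j\leq\ell$ be the first index with $\alpha_{j,i}>0$. The $i$-th coordinate is integral on $M_{j-1}$, which contains $n_j\alpha_j$, so $n_j\alpha_{j,i}\geq1$. By (Q3), at least $n_j$ roots $\eta$ are congruent to $\zeta$ modulo $x^{\alpha_j}$. Each of them has $\nu_w(y-\eta)\geq\alpha_{j,i}$, and the claim follows.

Among the $\M$ with $\xi<\xi_\M$, those with minimal exponent vector still generate. If such an $\M$ is not $1$, write $\M=p\M'$ with $p$ as above. Then $\xi_{\M'}\leq\xi$, and the claim gives $\xi_\M\leq\xi_{\M'}+1\leq\xi+1$.

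It remains to bound $\xi_\M$ for $\M=1$. If $\alpha_{1,i}>0$, then $\nu_{w_{i,1}}(f)=n\alpha_{1,i}$ is a positive integral multiple of $n/n_1$, and the corresponding quotient in \eqref{eq:xi} is $\frac1n+\frac1{n\alpha_{1,i}}$. So $\xi_\M\leq1$ if $n\alpha_{1,i}\geq2$ for some $i$. Otherwise $g=1$, $\alpha_1\in\{0,1/n\}^d$ and $\xi_\M=1+1/n$. This exceeds $\xi+1$ exactly in the case \eqref{eq:exc}.

\smallskip
(b) If $\xi=\xi_\M$, then $\M$ lies in $\J(\xi'D)_0$ for all $\xi'<\xi$, but not in $\J(\xi D)_0$. Suppose that $\xi$ is not of this form. The numbers $\xi_\M$ have a common denominator, so some interval $(\xi',\xi]$, with $\xi'\in\Q\cap(0,\xi)$, contains none of them. Then $\J(\xi'D)_0=\J(\xi D)_0$ by the first assertion of (a).
\end{proof}

\begin{remark}\label{rem:exc}
In the case \eqref{eq:exc}, every generalized monomial has $\xi_\M\geq1+1/n>\xi+1$. For instance, if $f=y^2-x_1x_2$, both exceptional components have $\lambda_E=3$ and $\nu_E(f)=2$, and the bound fails for $\xi<1/2$. The argument for the bound in \cite{GR} infers from $\xi_\M>1$ that $f$ divides $\M$, which is not so for high powers of $x_1\cdots x_d$. If the strict transform of $D$ is included in the minimum defining $\xi_\M$, as is done for curves in \cite{GGGR}, then $\xi_\M\leq1$ for $\M=1$. With that definition the proof above gives Theorem \ref{thm:2} with no exception.
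\end{remark}

\section{The local tropicalization of the semi-roots}

The identity \eqref{eq:lag} also gives the remaining result of \cite{GR}, which is deduced there from the study of arcs in \cite{GG}. For a semivaluation $\mu\colon\C[[x,y]]\to[0,\infty]$, put
\[
\trop(\mu)=(\mu(x_1),\dots,\mu(x_d),\mu(f_0),\dots,\mu(f_g)).
\]
The \emph{local tropicalization} is the closure in $\R^{d+g+1}$ of the set of those $\trop(\mu)$ whose coordinates are finite and positive. Put $T(w)=\trop(\nu_w)$. By Lemma \ref{lem:values}, $T$ is linear on each $C_\ell$ and depends only on the characteristic exponents.

\begin{proposition}[{\cite[Section 8]{GR}}]
The local tropicalization is the union of the cones $T(C_\ell)$, for $0\leq\ell\leq g$, and $T(C_\ell\cap C_{\ell+1})+\R_{\geq0}\,e_{d+\ell+1}$, for $0\leq\ell<g$.
\end{proposition}

\begin{proof}
Let $\trop(\mu)$ be finite and positive, and extend $\mu$ to the finite extension $\C[[x^{1/n},y]]$. Choose the root $\zeta$ so that $r=\mu(y-\zeta)$ is maximal, and put $u=(\mu(x_i))_i$ and $w=(u,r)$. Then $\mu(y-\eta)=\min\{r,\mu(\zeta-\eta)\}=\nu_w(y-\eta)$ for every root $\eta$, and so $\mu(\kappa_j)>0$. By \eqref{eq:lag} and \eqref{eq:fj}, we have $\mu(f_j)\geq\nu_w(f_j)$, with equality unless $r=\pair u{\alpha_{j+1}}$. The latter happens for at most one $j$, so $\trop(\mu)$ lies in one of the cones.

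Conversely, the $\nu_w$ with $w$ positive give a dense subset of each $T(C_\ell)$. Let $\ell<g$, let $u$ be positive and let $c>0$. By Lemma \ref{lem:coord}, the valuation $\mu(h)=\Phi^{(\ell)}_h(u,\pair u{\beta_\ell}+c)$ has $\mu(f_\ell)=\pair u{\gamma_{\ell+1}}+c$. By \eqref{eq:fj}, this exceeds $\nu_{(u,r)}(f_\ell)$ for every $r$. The first paragraph then forces $\trop(\mu)=T(u,\pair u{\alpha_{\ell+1}})+c\,e_{d+\ell+1}$. These points are dense in the remaining cones.
\end{proof}

\begin{example}
The surface studied in \cite[Section 8]{GR} has $\alpha_1=(\frac32,\frac12)$, $\alpha_2=(\frac74,\frac12)$, $n_1=2$ and $n_2=4$. The set $W$ consists of $(1,0,\frac32)$, $(0,1,\frac12)$ and $(1,0,\frac74)$. By Lemma \ref{lem:values}, the values of $(f_0,f_1,f)$ at these weights are $(\frac32,3,12)$, $(\frac12,1,4)$ and $(\frac32,\frac{13}4,13)$. For $\M=x_1^{a_1}x_2^{a_2}f_0^{k_0}f_1^{k_1}$, formula \eqref{eq:xi} gives
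\[
\xi_\M=\min\Big\{\frac{2a_1+3k_0+6k_1+5}{24},\ \frac{2a_2+k_0+2k_1+3}{8},\ \frac{4a_1+6k_0+13k_1+11}{52}\Big\}.
\]
For $\M=1$, $x_1$ and $f_0$ we find the jumping numbers $\frac5{24}$, $\frac{15}{52}$ and $\frac{17}{52}$, as in \cite{GR}.
\end{example}

\end{document}
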